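\documentclass[letterpaper,10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\m}{\mathbb{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Exact orbits closeness]{Orbits closeness under slow mixing:\\ the exact exponent and sharp laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the exponent of the shortest distance between two $n$-orbits for systems with a rapidly mixing induced map. No relation is assumed between the correlation dimensions of the original and induced measures, as it was in a theorem of Rousseau and Todd. The exponent is given by a dimension attached to excursions, which can differ from both. For Manneville--Pomeau maps preserving a probability density the exponent is always $2$, and we prove an exponential limit law, a law of the iterated logarithm and a zero--one criterion.
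\end{abstract}

\maketitle

\section{Introduction}

How close two independent orbits come to each other is a basic quantitative question in ergodic theory, and is the dynamical form of the longest common substring problem. For a map $T$ of a metric space $(X,d)$ with an invariant probability $\mu$, Barros, Liao and Rousseau \cite{BLR} considered
\[
\m_n(x,y)=\m_{T,n}(x,y):=\min_{0\le i,j<n}d(T^ix,T^jy).
\]
For a finite measure $\nu$, put $I_\nu(r):=\int\nu(B(x,r))\,d\nu(x)$. The lower and upper \emph{correlation dimensions} $\underline C_\nu$ and $\overline C_\nu$ are the liminf and limsup of $\log I_\nu(r)/\log r$ as $r\to0$, and we write $C_\nu$ when they agree. It is shown in \cite{BLR} that the limsup of $\log\m_n/(-\log n)$ is almost surely at most $2/\underline C_\mu$. Under exponential mixing and some regularity assumptions, it is also shown that
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac{\log\m_{T,n}(x,y)}{-\log n}\ge\frac2{C_\mu}\qquad\mu\times\mu\text{-a.e.}
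\end{equation}
Rousseau and Todd reached slowly mixing systems by inducing.

\begin{theorem}[{\cite[Theorem 2.1]{RT}}]\label{thm:RT}
If $(X,T,\mu)$ has an inducing scheme $(Y,F,\mu_F)$ with integrable inducing time which satisfies \eqref{eq:lower}, and if $C_{\mu_F}=C_\mu$, then $\log\m_n/(-\log n)\to2/C_\mu$ almost surely.
\end{theorem}

When the two dimensions differ, their argument only traps the exponent between $2/C_{\mu_F}$ and $2/C_\mu$. This already happens for the Manneville--Pomeau maps with parameter $\alpha\in(1/2,1)$, where the bounds are $2$ and $1/(1-\alpha)$.

In this paper we remove the hypothesis $C_{\mu_F}=C_\mu$. We attach a dimension $C_*$ to the excursions of the inducing scheme and prove that the exponent is $2/C_*$ whenever $F$ mixes rapidly (Theorem~\ref{thm:main}). The tail of the inducing time is arbitrary, and there are versions for infinite measures and for flows. One always has $C_\mu\le C_*\le C_{\mu_F}$, and we give explicit interval maps for which $C_*$ takes any prescribed intermediate value. For Manneville--Pomeau maps the exponent is $\min\{2,1+1/\alpha\}$ for every $\alpha>0$.

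In Section~\ref{sec:sharp} we go beyond the exponent. For a class of intermittent maps which includes the whole range $\alpha\in(0,1)$, we show that $n^2\m_n$ has an exponential limit law with an explicit rate $\lambda$, that $\limsup n^2\m_n/\log\log n=1/\lambda$, and that $\m_n<r_n$ infinitely often exactly when $\sum nr_n=\infty$.

The closest refinements of \cite{BLR} that we know of are due to Kirsebom, Kunde, Persson and Todd \cite{KKPT}. They locate $\m_n$ up to powers of $\log n$ for exponentially mixing systems; see \cite{Sha} for a symbolic counterpart. For $x\mapsto kx \bmod 1$ they obtain the criterion $\sum nr_n=\infty$, and eventual upper bounds slightly larger than $n^{-2}\log n$. Our iterated logarithm law improves the latter even for these maps. Limit laws for the distance at \emph{equal} times $i=j$ are studied in \cite{CC,FV,ACFP}, and the factor $1-1/|T'|$ in our rate comes from the extremal index in that problem.

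Several of our tools are borrowed. Second moments with Lipschitz cut-offs are used for this problem in \cite{BLR,GRS}. Truncating a kernel where its sections are large is a device from the theory of $U$-statistics \cite{Zha,LZ}. Counting only the start of each run of matches is classical in sequence comparison \cite{AGG}.

\section{Main results and proofs in the discrete case}

\subsection{The main theorem}

Let $(X,d)$ be a separable metric space; all sets and maps are Borel. An \emph{inducing scheme} consists of $Y\subset X$ and $\tau:Y\to\N$ such that $F=T^\tau$ maps $Y$ into itself and preserves an ergodic probability $\mu_F$. Put $\tau_n=\sum_{k<n}\tau\circ F^k$, $\bar\tau=\int\tau\,d\mu_F$ and $\PP=\mu_F\times\mu_F$. Let $\mu$ be the $T$-invariant measure $\sum_{k\ge0}T^k_*(\mu_F|_{\{\tau>k\}})$, divided by $\bar\tau$ if this is finite. We assume that, for some $\gamma\in(0,1]$,
\begin{equation}\label{eq:growth}
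\log\tau_n/\log n\to1/\gamma\qquad\mu_F\text{-a.e.}
\end{equation}
If $\bar\tau<\infty$, this holds with $\gamma=1$ by the ergodic theorem.

The \emph{excursion} of $x\in Y$ is $E(x):=\{T^kx:0\le k<\tau(x)\}$. Let
\[
D(x,y):=\inf\{d(u,v):u\in E(x),\,v\in E(y)\},\qquad \D_n(x,y):=\min_{0\le i,j<n}D(F^ix,F^jy),
\]
and define
\[
\kappa(r):=\inf_{A\subset Y}\Big(\mu_F(A)^2+\PP\{(x,y)\in(Y\setminus A)^2:D(x,y)<r\}\Big).
\]
Thus two excursions count once, however long they shadow each other, and a set of rare excursions may be discarded at a price. The lower and upper \emph{excursion dimensions} are
\[
\underline C_*:=\liminf_{r\to0}\frac{\log\kappa(r)}{\log r},\qquad\overline C_*:=\limsup_{r\to0}\frac{\log\kappa(r)}{\log r},
\]
and $C_*$ denotes their common value when they agree.

Let $d_E(x,x')$ be the Hausdorff distance between $E(x)$ and $E(x')$. Note that $D$ is $1$-Lipschitz for $d_E$ in each variable. Let $\|\varphi\|$ be the sum of $\sup|\varphi|$ and the $d_E$-Lipschitz constant of $\varphi$. We call the scheme \emph{rapidly mixing} if for every $q>0$ there is $C_q$ such that, for all $\varphi,\psi$ and $n\ge1$,
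\begin{equation}\label{eq:mix}
\Big|\int\varphi\cdot\psi\circ F^n\,d\mu_F-\int\varphi\,d\mu_F\int\psi\,d\mu_F\Big|\le C_qn^{-q}\|\varphi\|\,\|\psi\|.
\end{equation}
Section~\ref{ssec:check} shows that this holds for the usual Young towers, whatever their tails. We use the conventions $1/0=\infty$ and $1/\infty=0$.

\begin{theorem}\label{thm:main}
For an inducing scheme as above, the following hold for $\mu\times\mu$-a.e.\ $(x,y)$.
\begin{enumerate}
\item We have
\[
\limsup_{n\to\infty}\frac{\log\m_n(x,y)}{-\log n}\le\frac{2\gamma}{\underline C_*},\qquad
\liminf_{n\to\infty}\frac{\log\m_n(x,y)}{-\log n}\le\frac{2\gamma}{\overline C_*}.
\]
\item If the scheme is rapidly mixing, both inequalities are equalities. In particular, the limit exists if and only if $C_*$ exists, and then it equals $2\gamma/C_*$.
\item If instead $(Y,F,\mu_F)$ satisfies \eqref{eq:lower} and $C_*=C_{\mu_F}$, the limit exists and equals $2\gamma/C_*$.
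\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:compare} below, part (c) contains Theorem~\ref{thm:RT}. The proof rests on two estimates which show that $\D_n$ reaches the scale $r$ when $n$ is about $\kappa(r)^{-1/2}$.

\begin{lemma}\label{lem:first}
For all $n$ and $r$, $\PP(\D_n<r)\le2n\kappa(r)^{1/2}+n^2\kappa(r)$.
\end{lemma}

\begin{proof}
Fix $A\subset Y$. If $\D_n<r$, then either one of the $2n$ points $F^ix,F^jy$ lies in $A$, or one of the $n^2$ pairs $(F^ix,F^jy)$ lies in $(Y\setminus A)^2\cap\{D<r\}$. Use invariance and take the infimum over $A$.
\end{proof}

\begin{lemma}\label{lem:second}
Assume \eqref{eq:mix}, and fix $a>0$ and $\eps\in(0,1)$. There is $C$ such that, if $r=n^{-a}$ and $\kappa(r)\ge2n^{-2+2\eps}$, then $\PP(\D_n\ge2r)\le Cn^{-\eps/2}$.
\end{lemma}

\begin{proof}
Put $\delta=n^{-1+\eps}$, $\phi=\min\{1,(2-D/r)_+\}$ and $\sigma(x)=\int\phi(x,y)\,d\mu_F(y)$. Consider the symmetric kernel
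\[
H(x,y):=\frac{\delta\,\phi(x,y)}{\max\{\sigma(x),\sigma(y),\delta\}}.
\]
It takes values in $[0,1]$ and vanishes where $D\ge2r$. Its marginal $H_1(x)=\int H(x,y)\,d\mu_F(y)$ is at most $\delta$. The functions $H(\cdot,y)$ and $H_1$ have norm at most $1+2/(r\delta)\le3n^{a+1}$.

We claim that $\bar H:=\int H\,d\PP\ge\delta^2/4$. Let $A=\{\sigma>\delta\}$. If $\mu_F(A)\le\delta$, then, as $H=\phi$ on $(Y\setminus A)^2$, we get $\bar H\ge\kappa(r)-\delta^2\ge\delta^2$. Otherwise there is $s\ge\delta$ with $\mu_F(\sigma>s)\le\delta/2\le\mu_F(\sigma\ge s)$. Every $x$ with $\sigma(x)\ge s$ then satisfies
\[
H_1(x)\ge\frac\delta{\sigma(x)}\int_{\{\sigma\le s\}}\phi(x,y)\,d\mu_F(y)\ge\frac\delta{\sigma(x)}\Big(\sigma(x)-\frac\delta2\Big)\ge\frac\delta2,
\]
and the claim follows.

Let $S=\sum_{i,j<n}H(F^ix,F^jy)$, so that $\E S=n^2\bar H$. Call two times \emph{far} if they differ by at least $k=\lceil n^{\eps/2}\rceil$. By \eqref{eq:mix}, functions of norm at most $3n^{a+1}$ have correlation $O(n^{-10})$ at far times. Consider the term $\E[H(F^ix,F^jy)H(F^{i'}x,F^{j'}y)]$ of $\E S^2$. If $j,j'$ are far, integrating in $y$ shows that it equals
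\[
\int H_1\circ F^i\cdot H_1\circ F^{i'}\,d\mu_F+O(n^{-10}).
\]
This is $\bar H^2+O(n^{-10})$ if $i,i'$ are also far, and at most $\delta\bar H+O(n^{-10})$ in any case. The roles of $x$ and $y$ can be exchanged. If neither pair is far, the term is at most $\bar H$. Hence
\[
\operatorname{Var}S\le4kn^3\delta\bar H+4k^2n^2\bar H+O(n^{-6}).
\]
By Chebyshev's inequality,
\[
\PP(\D_n\ge2r)\le\PP(S=0)\le\frac{16k}{n\delta}+\frac{16k^2}{(n\delta)^2}+O(n^{-6})=O(n^{-\eps/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first treat $u_n:=\log\D_n/(-\log n)$ under $\PP$. Since $\kappa$ is monotone, $\underline C_*$ and $\overline C_*$ can be computed along $r=n^{-a}$ for any $a>0$. Since $\D_n$ is monotone, the limsup and liminf of $u_n$ can be computed along $n=2^k$, and both are nonnegative.

Let $0<s<\underline C_*$ and $a>2/s$. Lemma~\ref{lem:first} gives $\PP(\D_n<n^{-a})=O(n^{1-as/2})$. The Borel--Cantelli lemma along $n=2^k$ yields $\limsup u_n\le a$. If only $s<\overline C_*$, the same estimate holds for infinitely many $n$, and a sparse subsequence of these gives $\liminf u_n\le a$. Thus $\limsup u_n\le2/\underline C_*$ and $\liminf u_n\le2/\overline C_*$.

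Now assume \eqref{eq:mix}. Let $s>\overline C_*$ and $0<a<2/s$. Lemma~\ref{lem:second} applies for all large $n$ with $\eps=(2-as)/4$, and Borel--Cantelli gives $\liminf u_n\ge a$. If only $s>\underline C_*$, the lemma applies for infinitely many $n$, and $\limsup u_n\ge a$. So both bounds are attained. In case (c), we instead use $\D_n\le\m_{F,n}$ to get $\liminf u_n\ge2/C_*$.

It remains to change time. By the definition of $\mu$, it suffices to consider $x'=T^ix$ and $y'=T^jy$, where $(x,y)$ is $\PP$-typical, $i<\tau(x)$ and $j<\tau(y)$. The $n$-orbit of $x'$ lies in $\bigcup_{l<k}E(F^lx)$ if $n+i\le\tau_k(x)$. It contains $\bigcup_{1\le l\le k}E(F^lx)$ if $n\ge\tau_{k+1}(x)$. By \eqref{eq:growth}, for each small $\eps>0$ and all large $n$,
\[
\D_{\lceil n^{\gamma+\eps}\rceil}(x,y)\le\m_n(x',y')\le\D_{\lfloor n^{\gamma-\eps}\rfloor}(Fx,Fy).
\]
Letting $\eps\to0$ completes the proof.
\end{proof}

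\subsection{Comparison with the correlation dimensions}

\begin{proposition}\label{prop:compare}
We have $I_{\mu_F}(r)\le2\kappa(2r)$, so $\underline C_*\le\underline C_{\mu_F}$. If $\bar\tau<\infty$, then $\underline C_\mu\le\underline C_*$. If $\tau\in L^p(\mu_F)$ with $p>1$, then $\underline C_*\le\frac p{p-1}\underline C_\mu$. The same inequalities hold for the upper dimensions.
\end{proposition}

\begin{proof}
Let $\nu_1,\nu_2$ be finite measures. Every ball satisfies $\nu_2(B(z,r))^2\le I_{\nu_2}(2r)$, so
\begin{equation}\label{eq:split}
I_{\nu_1+\nu_2}(r)\le\big(\nu_1(X)+I_{\nu_2}(2r)^{1/2}\big)^2\le2\nu_1(X)^2+2I_{\nu_2}(2r).
\end{equation}
Apply this to $\mu_F|_A$ and $\mu_F|_{Y\setminus A}$, and use $D\le d$, to get the first claim. Taking $A=\emptyset$ in the definition of $\kappa$ gives $\kappa(r)\le\bar\tau^2I_\mu(r)$, which proves the second.

For the third, put $\delta^2=2\kappa(2r)$. Choose $A$ with $\mu_F(A)\le\delta$ and $\PP((Y\setminus A)^2\cap\{D<2r\})\le\delta^2$. Let $A'=A\cup\{\tau>\delta^{-1/p}\}$, so that $\mu_F(A')=O(\delta)$. Write $\bar\tau\mu=\nu_1+\nu_2$, where $\nu_1$ is the contribution of the excursions that start in $A'$. H\"older's inequality gives $\nu_1(X)=\int_{A'}\tau\,d\mu_F=O(\delta^{1-1/p})$. The remaining excursions have length at most $\delta^{-1/p}$, so $I_{\nu_2}(2r)\le\delta^{2-2/p}$. Now \eqref{eq:split} gives $I_\mu(r)=O(\kappa(2r)^{1-1/p})$.
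\end{proof}

Together with Theorem~\ref{thm:main}, this gives the following bounds. Corollary~\ref{cor:sharp} shows that none of them can be improved.

\begin{corollary}\label{cor:bounds}
Suppose that the scheme is rapidly mixing, that $\tau\in L^p$ with $p\ge1$, and that $C_\mu>0$ and $C_{\mu_F}$ exist. Then almost surely every limit point of $\log\m_n/(-\log n)$ lies between
\[
\max\Big\{\frac2{C_{\mu_F}},\ \Big(1-\frac1p\Big)\frac2{C_\mu}\Big\}\qquad\text{and}\qquad\frac2{C_\mu}.
\]
If $\tau$ has all moments, the limit is $2/C_\mu$, with no condition on $C_{\mu_F}$.
\end{corollary}

\subsection{Checking the mixing condition}\label{ssec:check}

For the trivial scheme $Y=X$, $\tau=1$, we have $C_*=C_\mu$, and \eqref{eq:mix} is superpolynomial decay of correlations for Lipschitz observables. So this alone gives the conclusion of \cite{BLR} in any separable metric space. For towers we use the next lemma.

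\begin{lemma}\label{lem:check}
Let $\mathcal Q$ be a countable partition of $Y$ and let $\mathcal Q_n=\bigvee_{i<n}F^{-i}\mathcal Q$. Then \eqref{eq:mix} holds if there are $C>0$ and $\theta<1$ such that, for all $n,k$:
\begin{enumerate}
\item $|\mu_F(A\cap F^{-n-k}B)-\mu_F(A)\mu_F(B)|\le C\theta^k$ for unions $A,B$ of elements of $\mathcal Q_n$;
\item $d_E(F^kx,F^kx')\le C\theta^k$ whenever $x,x'$ lie in the same element of $\mathcal Q_{2k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k=\lfloor n/3\rfloor$, and replace $\varphi,\psi$ by $\varphi\circ F^k,\psi\circ F^k$; this does not change the correlation. By (b), these functions are uniformly within $C\theta^k\|\varphi\|$ and $C\theta^k\|\psi\|$ of their conditional expectations on $\mathcal Q_{2k}$. By (a), the correlation of the conditional expectations at time $n$ is at most $4C\theta^{n-2k}\|\varphi\|\|\psi\|$.
\end{proof}

Condition (a) holds for mixing Gibbs--Markov maps \cite[Chapter 4]{Aar}. Condition (b) then follows from the usual backward contraction $d(T^jx,T^jx')\le Cd(Fx,Fx')$, for $j<\tau$ on each branch. The two-sided form of (b) also allows for contraction along stable leaves, as in the hyperbolic towers of \cite{You98}.

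\section{Examples among interval maps}

\subsection{Manneville--Pomeau maps, with or without a critical point}

For $\alpha>0$ and $\ell\ge1$, let
\[
T_{\alpha,\ell}(x)=\begin{cases}x(1+2^\alpha x^\alpha)&\text{if }0\le x<1/2,\\(2x-1)^\ell&\text{if }1/2\le x\le1.\end{cases}
\]
The case $\ell=1$ is the map of \cite{LSV}; maps with both neutral and critical points are studied in \cite{CLM}. We induce by first return to $Y=[1/2,1]$.

\begin{theorem}\label{thm:family}
For $T=T_{\alpha,\ell}$ and Lebesgue-a.e.\ $(x,y)$,
\[
\lim_{n\to\infty}\frac{\log\m_n(x,y)}{-\log n}=\begin{cases}\max\{2,\ell(1+\alpha)\}&\text{if }\alpha\ell<1,\\1+1/\alpha&\text{if }\alpha\ell\ge1.\end{cases}
\]
In the first case $\mu$ is finite, $C_{\mu_F}=1$ and $C_\mu=\min\{1,2/\ell-2\alpha\}$.
\end{theorem}

\begin{proof}
Let $g_0,g_1$ be the inverse branches of $T$. Put $z_k=g_0^k(1)$ and $\Delta_k=[z_{k+1},z_k)$. It is standard that $z_k\asymp k^{-1/\alpha}$ and $|\Delta_k|\asymp z_k^{1+\alpha}$.

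\emph{The induced map.} The inverse branches of $F$ are $g_1g_0^k|_Y$, $k\ge0$, with $\tau=k+1$. By concavity, $(g_0^k)'(u)\le g_0^k(u)/u$. This gives, on $Y$,
\[
(g_1g_0^k)'\le2^{-1/\ell}/\ell<1,\qquad |(\log g_1'\circ g_0^k)'|\le2.
\]
Also $(\log(g_0^k)')'$ is uniformly bounded on $Y$, by Lemma~\ref{lem:dist} below. So $F$ is a full-branch Gibbs--Markov map, and $\mu_F$ has density $\asymp1$. Since $g_0$ does not expand, Lemma~\ref{lem:check} applies.

Under $\mu_F$, the point $Tx$ has density $\asymp z^{1/\ell-1}$. Thus $\mu_F(\tau>k)\asymp z_k^{1/\ell}\asymp k^{-p}$ with $p=1/(\alpha\ell)$. We claim that $\gamma=\min\{1,p\}$, which is clear if $p>1$. If $q<p\le1$, then $\tau_n^q\le\sum_{i<n}\tau^q\circ F^i=O(n)$ a.e. Conversely, bounded distortion gives $\mu_F(\tau_n\le k)\le(1-ck^{-p})^n$, which is summable for $k=n^{1/p-\eps}$. The claim follows.

For $k\ge1$, an excursion meets $\Delta_k$ exactly when $\tau>k$, and then only once. By bounded distortion, $\mu$ has density $\asymp\mu_F(\tau>k)/|\Delta_k|\asymp z^{1/\ell-1-\alpha}$ at $z\in\Delta_k$. When $\alpha\ell<1$, this gives
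\[
I_\mu(r)\asymp r^{2/\ell-2\alpha}+r\int_r^1z^{2/\ell-2-2\alpha}\,dz,
\]
and hence the value of $C_\mu$.

\emph{The excursion dimension.} Put $\xi=r^{1/(1+\alpha)}$. We show that, for small $r$,
\begin{equation}\label{eq:kappa}
c(r+\xi^{2/\ell})\le\kappa(r)\le C(r+\xi^{2/\ell})\log(1/r).
\end{equation}
Proposition~\ref{prop:compare} gives $\kappa(r)\ge cr$. Below $\xi/2$, orbits increase in steps smaller than $r$. Hence $D<r$ on $B\times B$, where $B=\{x\in Y:Tx<\xi/2\}$. For every $A$ we have $\mu_F(A)^2+\mu_F(B\setminus A)^2\ge\mu_F(B)^2/2\asymp\xi^{2/\ell}$. This proves the lower bound.

For the upper bound take $A=\{Tx<\xi\}$, so that $\mu_F(A)^2\asymp\xi^{2/\ell}$. Let $x,y\notin A$ satisfy $D(x,y)<r$. Pull the close pair back by $g_0$ as far as possible. Up to exchanging $x$ and $y$, we find that either $x$ is within $r$ of $E(y)$, or $Tx$ is within $r$ of $E(y)\setminus\{y\}$. The first event has probability $O(r)$, because at most two points of $E(y)$ are within $r$ of $Y$. For the second, a point $z\ge\xi$ of $\Delta_k$ is within $r$ of $Tx$ with probability $O(rz_k^{1/\ell-1})$, and $E(y)$ meets $\Delta_k$ with probability $O(z_k^{1/\ell})$. So the second event has probability at most
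\[
Cr\sum_{1\le k\le C\xi^{-\alpha}}k^{(1-2/\ell)/\alpha}\le C'r\big(1+\xi^{2/\ell-1-\alpha}\big)\log(1/r).
\]
This proves \eqref{eq:kappa}. Thus $2/C_*=\max\{2,\ell(1+\alpha)\}$, and Theorem~\ref{thm:main}(b) finishes the proof.
\end{proof}

\begin{corollary}\label{cor:sharp}
\leavevmode
\begin{enumerate}
\item For all $0<c<s\le1$, some $T_{\alpha,\ell}$ has $C_{\mu_F}=1$, $C_\mu=c$ and exponent $2/s$.
\item For each $p>1$, the factor $1-1/p$ in Corollary~\ref{cor:bounds} cannot be increased.
\item No fixed value of $q$ in \eqref{eq:mix} suffices for Theorem~\ref{thm:main}(b), or for \eqref{eq:lower}.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), take $\alpha=(s-c)/(2-s)$ and $\ell=2/(s(1+\alpha))$. If $\ell\ge2$ and $\alpha\ell<1$, the ratio of the exponent to $2/C_\mu$ is $(1+\alpha)(1-\alpha\ell)<1$. For (b), fix $\alpha\ell$ slightly below $1/p$ and let $\ell\to\infty$. For (c), take $\ell=2$ and $\alpha$ small, and use the trivial scheme. Correlations of Lipschitz observables are then $O(n^{1-1/(2\alpha)})$ by \cite[Theorem 3]{You99}.
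\end{proof}

\subsection{Multimodal maps}

The following result is in \cite{RT} for critical orders below $2$.

\begin{theorem}
Let $T$ be a topologically exact $C^3$ multimodal map with non-flat critical points of maximal order $\ell$, and with all periodic points hyperbolic repelling. Suppose that $|DT^n(v)|\to\infty$ for each critical value $v$. Then $\log\m_n/(-\log n)\to\max\{2,\ell\}$ Lebesgue-a.e.
\end{theorem}

\begin{proof}
By \cite{RS}, $T$ has an invariant probability $\mu$ whose density $\rho$ is in $L^p$ for all $p<\ell/(\ell-1)$, and correlations of Lipschitz observables decay superpolynomially. So the exponent is $2/C_\mu$ by Theorem~\ref{thm:main}(b), provided that $C_\mu$ exists.

For such $p\in[1,2]$, Young's convolution inequality gives $I_\mu(r)\le\|\rho\|_p^2(2r)^{2-2/p}$. Hence $\underline C_\mu\ge\min\{1,2/\ell\}$. The measure is constructed in \cite{RS} from a Gibbs--Markov inducing scheme, so $\rho$ is bounded below on an interval. By topological exactness it is bounded below everywhere. If $c$ is a critical point of order $\ell$, it follows that $I_\mu(2r)\ge\mu(B(Tc,r))^2\ge C^{-1}r^{2/\ell}$. As also $\overline C_\mu\le1$, we get $C_\mu=\min\{1,2/\ell\}$.
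\end{proof}

\section{The exponent for flows}

Let $\Psi_t$ be a continuous flow on $X$. Let $\tau:Y\to(0,\infty)$ be such that $F=\Psi_\tau$ preserves an ergodic probability $\mu_F$ on $Y$, with $\bar\tau<\infty$. Let $\nu$ be the corresponding flow-invariant probability, and put
\[
\m_t(x,y)=\inf_{0\le s,s'<t}d(\Psi_sx,\Psi_{s'}y).
\]
Define $D$, $d_E$ and $\kappa$ from the excursions $E(x)=\{\Psi_sx:0\le s<\tau(x)\}$. In contrast with \cite{RT}, we do not need $C_\nu=C_{\mu_F}+1$.

\begin{theorem}
If \eqref{eq:mix} holds, then for $\nu\times\nu$-a.e.\ $(x,y)$ the limsup and liminf of $\log\m_t(x,y)/(-\log t)$ as $t\to\infty$ are $2/\underline C_*$ and $2/\overline C_*$ respectively.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:first} and~\ref{lem:second} use only that $D$ is symmetric and $1$-Lipschitz for $d_E$. The time change in the proof of Theorem~\ref{thm:main} applies with real times and $\gamma=1$.
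\end{proof}

\section{Sharp laws for a class of intermittent maps}\label{sec:sharp}

Let $[0,1]$ be divided into intervals $J_0,\dots,J_b$, with $b\ge1$. Suppose that $T$ maps each $J_a$ onto $[0,1]$, with inverse a $C^1$ diffeomorphism $g_a$. We ignore endpoints and their preimages. We assume that:
\begin{itemize}
\item $g_0(0)=0$, and $|g_a'(x)|<1$ except possibly when $a=0$ and $x=0$;
\item $g_a$ is $C^2$ on $[0,1]$ for $a\ne0$, and $g_0$ is $C^2$ on $(0,1]$ with $|g_0''|\le\omega$ for some nonincreasing integrable function $\omega$;
\item the sequence $z_k=g_0^k(1)$ is summable.
\end{itemize}
The last condition says that the absolutely continuous invariant measure $\mu=\rho\,dx$ is finite; we take it to be a probability. No rate of mixing is assumed. The class contains $T_{\alpha,1}$ for all $\alpha\in(0,1)$, and all uniformly expanding $C^2$ maps with finitely many increasing full branches.

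\begin{theorem}\label{thm:sharp}
The constant
\[
\lambda:=2\int_0^1\rho^2\Big(1-\frac1{|T'|}\Big)dx
\]
is positive and finite, even if $\rho\notin L^2$, and the following hold.
\begin{enumerate}
\item For every absolutely continuous probability $Q$ on $[0,1]^2$ and every $t>0$, we have $Q(n^2\m_n\ge t)\to e^{-\lambda t}$.
\item Almost everywhere, $\displaystyle\limsup_{n\to\infty}\frac{n^2\m_n}{\log\log n}=\frac1\lambda$.
\item Let $(r_n)$ be positive and nonincreasing. The set where $\m_n<r_n$ infinitely often is null if $\sum nr_n<\infty$, and has full measure otherwise.
\end{enumerate}
\end{theorem}

\subsection{The induced system}

For a word $w=a_0\dots a_{k-1}$, write $g_w=g_{a_0}\circ\dots\circ g_{a_{k-1}}$ and $J_w=g_w[0,1]$. The next lemma does not use the summability of $(z_k)$.

\begin{lemma}\label{lem:dist}
For each $\eta>0$, the functions $g_w''/g_w'$ are uniformly bounded on $[\eta,1]$. For $g_w=g_0^kg_a$ with $a\ne0$, they are uniformly bounded on $[0,1]$.
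\end{lemma}

\begin{proof}
The function $\log g_0'$ has finite variation, and the images of $[g_0(z),z)$ under the iterates of $g_0$ are disjoint. Hence, uniformly in $k$ and $z$,
\begin{equation}\label{eq:fund}
(g_0^k)'(s)\le C(g_0^k)'(s')\qquad\text{for }s,s'\in[g_0(z),z].
\end{equation}
Let $\Delta_j=[z_{j+1},z_j]$, and note that $|\Delta_j|\le C|\Delta_{j+1}|$. For $s\in\Delta_j$, the chain rule and \eqref{eq:fund} give
\[
\Big|\frac{(g_0^k)''(s)}{(g_0^k)'(s)}\Big|\le\frac C{|\Delta_j|}\sum_{i\ge j}\omega(z_{i+1})|\Delta_{i+1}|\le\frac C{|\Delta_j|}\int_0^1\omega.
\]
This proves the first claim for $g_0^k$. The second claim follows, since $J_a\subset[z_1,1]$ for $a\ne0$. A general $g_w$ is some $g_0^k$ followed by maps $g_0^lg_a$ with $a\ne0$. These are uniform contractions, so the chain rule gives a convergent geometric series.
\end{proof}

We take $Y=[0,1]$, and let $F$ have inverse branches $g_0^kg_a$ ($k\ge0$, $a\ne0$), with $\tau=k+1$. This is a full-branch Gibbs--Markov map. By the standard theory \cite[Chapter 4]{Aar}, $\mu_F$ has a Lipschitz density $h\asymp1$. Moreover, there is $\theta<1$ such that, for all $n$-cylinders $Z$ of $F$, Borel sets $B$ and $k\ge0$,
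\begin{equation}\label{eq:psi}
\max\{C^{-1},1-C\theta^k\}\le\frac{\mu_F(Z\cap F^{-n-k}B)}{\mu_F(Z)\mu_F(B)}\le1+C\theta^k.
\end{equation}
Increasing $\theta$ if necessary, the first $L+k$ symbols of $x$ and $y$ for $F$ determine $\D_L(x,y)$ up to an error of $2\theta^k$.

Since $\{\tau>k\}=[0,z_k]$, we have $\bar\tau<\infty$ and
\begin{equation}\label{eq:rho}
\rho=\bar\tau^{-1}\sum_{k\ge0}(h\circ g_0^k)\,(g_0^k)'.
\end{equation}
By Lemma~\ref{lem:dist}, the series converges uniformly on each $[\eta,1]$. So $\rho$ is positive and continuous on $(0,1]$, and $\mu_F\le\bar\tau\mu$. The system $(T,\mu)$ is exact \cite[Theorem 1]{You99}.

\subsection{Encounters}

Call $(i,j)$, with $i,j\ge1$, an \emph{$r$-encounter} if $|T^ix-T^jy|<r$ while $T^{i-1}x$ and $T^{j-1}y$ lie in different intervals $J_a$. Call it \emph{$\eta$-good} if also $T^ix,T^jy\ge\eta$. Since the $g_a$ do not expand, we have the following.
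\begin{itemize}
\item[$(*)$] If $|T^ix-T^jy|<r$, then for some $l\ge0$ the pair $(i-l,j-l)$ is either an $r$-encounter, or has a zero entry and satisfies $|T^{i-l}x-T^{j-l}y|<r$.
\end{itemize}
Let $e(r)$ be the $\mu\times\mu$-probability that a given pair is an $r$-encounter, and let $e_\eta(r)$ be the probability that it is an $\eta$-good one.

\begin{lemma}\label{lem:rate}
We have $0<\lambda<\infty$ and $e(r)\le Cr$. As $r\to0$, $e(r)\sim\lambda r$ and $e_\eta(r)\sim\lambda_\eta r$, where $\lambda_\eta\uparrow\lambda$ as $\eta\downarrow0$.
\end{lemma}

\begin{proof}
Let $\rho_a=(\rho\circ g_a)|g_a'|$. Then $\sum_a\rho_a=\rho$ and
\[
e(r)=\sum_{a\ne a'}\iint_{|s-t|<r}\rho_a(s)\rho_{a'}(t)\,ds\,dt.
\]
In each term one index is nonzero, so one factor is bounded and continuous, and the other is integrable. Hence $e(r)\le Cr$. Dominated convergence gives the asymptotics, with $\lambda_\eta=2\sum_{a\ne a'}\int_\eta^1\rho_a\rho_{a'}$ and with $\lambda_0\in(0,\infty)$ in place of $\lambda$.

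To see that $\lambda_0=\lambda$, change variables in $\int_\eta^1\rho_a^2$. For small $\eta$ this gives
\[
\frac{\lambda_\eta}2=\int_\eta^1\rho^2-\sum_a\int_{g_a[\eta,1]}\frac{\rho^2}{|T'|}
=\int_\eta^1\rho^2\Big(1-\frac1{|T'|}\Big)-\int_{g_0(\eta)}^\eta\frac{\rho^2}{|T'|}+O(\eta).
\]
By invariance, $\mu[g_0(\eta),\eta]=\sum_{a\ne0}\mu(g_a[0,\eta])=O(\eta)$. By \eqref{eq:fund} and \eqref{eq:rho}, $\rho\le C\rho(\eta)$ on $[g_0(\eta),\eta]$. So the last integral is $O(\eta\rho(\eta))$. Since $\rho$ is integrable, this tends to $0$ along some sequence $\eta\to0$. Monotone convergence finishes the proof.
\end{proof}

Good encounters do not cluster. To state this, let $G_{ij}(r)$ be the event that $(i,j)$ is an $\eta$-good $r$-encounter.

\begin{lemma}\label{lem:pair}
For $(i,j)\ne(i',j')$ and all $r,r'>0$, we have $\mu\times\mu(G_{ij}(r)\cap G_{i'j'}(r'))\le C_\eta rr'$.
\end{lemma}

\begin{proof}
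Constants here depend on $\eta$. Let $K=[\eta/2,1]$ and $d_w=\sup_K|g_w'|$. By Lemma~\ref{lem:dist}, $|g_w'|\asymp d_w$ on $K$, and so $\sum_{|w|=k}d_w\le C$ for every $k$. Also $d_w\le\vartheta<1$ for all nonempty $w$.

Let $u=T^{\min(i,i')}x$ and $v=T^{\min(j,j')}y$. These points are independent with law $\mu$, and on our event they lie in $[\eta,1]$. So it suffices to estimate Lebesgue measure in $(u,v)$. By symmetry there are two cases.

\emph{Case 1: $i'-i=k>0$ and $j-j'=l>0$.} Write $u=g_w(s)$ and $v=g_{w'}(t)$ with $|w|=k$ and $|w'|=l$. Then $s,t\in K$, $|t-g_w(s)|<r$ and $|s-g_{w'}(t)|<r'$. The map $(s,t)\mapsto(s-g_{w'}(t),t-g_w(s))$ is injective on $K^2$, with Jacobian at least $1-\vartheta^2$. So $(w,w')$ contributes at most $Cd_wd_{w'}rr'$, and we sum over $w,w'$.

\emph{Case 2: $i'-i=k$ and $j'-j=l$, with $k\ge l\ge0$ and $k\ge1$.} Write $v=g_w(t)$ with $|w|=l$. Then $t\ge\eta$, $|u-v|<r$ and $|T^ku-t|<r'$. Given $u$ and $w$, the point $v$ is confined to a set of measure at most $2r'd_w$.

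If $u\notin J_w$, then $u$ is within $r$ of an endpoint of $J_w$. These configurations contribute at most $\sum_w4rr'd_w\le Crr'$.

If $u=g_w(s)\in J_w$, then $k>l$, because $(i',j')$ is an encounter. Suppose first that $s<\eta/2$. Then $r>|u-v|\ge cd_w$, so these configurations contribute at most $\sum_w|J_w|\,Crr'\le Crr'$.

Suppose finally that $s\in K$. Then $|s-t|\le Cr/d_w$, and hence $|T^{k-l}s-s|\le r'+Cr/d_w$. For all $\eps>0$ and $n\ge1$ we have
\[
\operatorname{Leb}\{s:T^ns\in K,\ |T^ns-s|\le\eps\}\le C\eps.
\]
Indeed, $z\mapsto z-g_{w'}(z)$ has derivative at least $1-\vartheta$ on $K$, so each word $w'$ of length $n$ contributes at most $Cd_{w'}\eps$. The admissible pairs $(s,t)$ therefore have measure at most
\[
C\max\{r',r/d_w\}\min\{r',r/d_w\}=Crr'/d_w.
\]
Multiplying by the Jacobian bound $d_w^2$ and summing over $w$ completes the proof.
\end{proof}

\subsection{The distribution of $\D_n$}

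Put $\Lambda=\lambda\bar\tau^2$. We begin with a single pair of blocks.

\begin{lemma}\label{lem:block}
We have $\PP(D<r)\le Cr$. As $L\to\infty$ and $L^2r\to0$, we have $\PP(\D_L<r)\le(\Lambda+o(1))L^2r$. Moreover, for fixed $\eta$ there is a symmetric set $W\subset\{\D_L<r\}$ with $\PP(W)\ge(\lambda_\eta\bar\tau^2-o(1))L^2r$, all of whose sections have $\mu_F$-measure at most $C_\eta L^2r$.
\end{lemma}

\begin{proof}
We use the identity $\int\sum_{i<\tau_L}f\circ T^i\,d\mu_F=L\bar\tau\int f\,d\mu$. Together with $(*)$ and the boundedness of $h$, it gives
\[
\PP(\D_L<r)\le L^2\bar\tau^2e(r)+CLr.
\]
This proves the first two claims.

Let $N$ count the $\eta$-good $r$-encounters with $i\le\tau_{L-1}(x)$ and $j\le\tau_{L-1}(y)$. Then
\[
\E N=(L-1)^2\bar\tau^2e_\eta(r),\qquad\int N(x,y)\,d\mu_F(y)\le C_\eta\tau_L(x)Lr.
\]
Let $\Omega=\{\tau_L\le2\bar\tau L\}$, $N'=N\mathbf 1_{\Omega\times\Omega}$ and $W=\{N'>0\}$. The bound on the sections follows. The $L^1$ ergodic theorem gives $\int_{Y\setminus\Omega}\tau_L\,d\mu_F=o(L)$, so $\E N'=\E N-o(L^2r)$. Lemma~\ref{lem:pair} and $\mu_F\le\bar\tau\mu$ give $\E[N'(N'-1)]\le C_\eta L^4r^2$. Now use $\PP(W)\ge\E N'-\E[N'(N'-1)]$.
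\end{proof}

\begin{proposition}\label{prop:tail}
Let $\eps\in(0,1)$. For all large $n$ and all $t\in[1/\log n,\log n]$,
\[
e^{-(1+\eps)\Lambda t}-n^{-1/5}\le\PP(n^2\D_n\ge t)\le e^{-(1-\eps)\Lambda t}+n^{-1/5}.
\]
\end{proposition}

\begin{proof}
Put $r=t/n^2$, $m=\lfloor n^{1/2}\rfloor$, $k=\lfloor n^{1/4}\rfloor$ and $L=\lfloor n/m\rfloor-2k$. Then $mL\sim n$ and $L^2r\to0$. In $[0,n)$ choose $m$ blocks of length $L$, separated by gaps of length $2k$. Only $O(n^{3/4})$ times lie outside the blocks. As $\PP(D<r)\le Cr$, discarding these times changes $\PP(\D_n\ge r)$ by $O(n^{-1/4}\log n)$.

Up to an error $2\theta^k=o(r)$, the remaining minimum is a function of $2m$ words of length $L+k$. By \eqref{eq:psi}, their joint law is within $O(m\theta^k)$ of the product law in total variation. So it suffices to estimate
\[
\pi:=\operatorname{Prob}\big(\D_L(x_p,y_q)\ge r'\text{ for all }p,q\le m\big),
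\]
where $r'=(1+o(1))r$ and the points $x_p,y_q$ are independent with law $\mu_F$.

Let $U=\mu_F\{x:\D_L(x,y_q)<r'\text{ for some }q\}$. Jensen's inequality and Lemma~\ref{lem:block} give
\[
\pi=\E(1-U)^m\ge\big(1-m\PP(\D_L<r')\big)^m\ge e^{-(1+o(1))\Lambda t}.
\]

For the upper bound, fix $\eta$ with $\lambda_\eta>(1-\eps)\lambda$, and take $W$ from Lemma~\ref{lem:block} with radius $r'$. Let $A_{pq}=\{(x_p,y_q)\in W\}$. This event is independent of the family of events in other rows and other columns. The Chen--Stein bound \cite[Theorem 1]{AGG} says that the probability that no $A_{pq}$ occurs is within $b_1+b_2$ of $e^{-m^2\PP(W)}$. Here $b_1$ is the sum of $\operatorname{Prob}(A)\operatorname{Prob}(A')$ over pairs of events sharing a row or column, and $b_2$ is the sum of $\operatorname{Prob}(A\cap A')$ over distinct such pairs. The bound on the sections of $W$ gives $b_1+b_2\le C_\eta m^3(L^2r)^2=O(t^2/m)$. Hence $\pi\le e^{-(1-\eps)\Lambda t}+O(t^2/m)$.
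\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

By the ergodic theorem, for each $\eps\in(0,1)$, almost every $(x,y)$ and all large $n$,
\begin{equation}\label{eq:sandwich}
\D_{\lceil(1+\eps)n/\bar\tau\rceil}\le\m_n\le\D_{\lfloor(1-\eps)n/\bar\tau\rfloor}.
\end{equation}
So it suffices to prove (a) and (b) with $\D_n$ and $\Lambda$ in place of $\m_n$ and $\lambda$.

\emph{Part} (a). For $Q=\PP$ this follows from Proposition~\ref{prop:tail}. For fixed $k$, the event $\{n^2\D_n\ge t\}$ and its preimage under $(F\times F)^k$ differ by a set of $\PP$-measure $O(kt/n)$. The $Q$-measure of this set therefore tends to $0$. By \eqref{eq:psi}, $(F\times F)^k_*Q\to\PP$ in total variation. The claim follows for every $Q$.

\emph{Part} (b). Fix a small $\eps>0$ and $a>1$. With $t=(1+3\eps)\Lambda^{-1}\log\log n$, the upper bound in Proposition~\ref{prop:tail} is summable along $n=\lfloor a^k\rfloor$. By monotonicity, the limsup is at most $a^2(1+3\eps)/\Lambda$. Hence it is at most $1/\Lambda$.

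For the converse, put $n_k=\lceil\exp(k^{1+\eps})\rceil$ and $s_k=(1-3\eps)\Lambda^{-1}n_k^{-2}\log\log n_k$, and let
\[
A_k=\{\D_{n_k}\circ(F\times F)^{2n_{k-1}}\ge s_k\}.
\]
Since $(1+\eps)^2(1-3\eps)<1$, Proposition~\ref{prop:tail} gives $\sum\PP(A_k)=\infty$. Let $\mathcal F_k$ be generated by the first $2n_k$ symbols of $x$ and $y$, and let $A_k'$ be the union of the atoms of $\mathcal F_k$ that meet $A_k$. By \eqref{eq:psi}, $\PP(A_k'\mid\mathcal F_{k-1})\ge c\,\PP(A_k)$. L\'evy's conditional Borel--Cantelli lemma shows that almost surely infinitely many $A_k'$ occur.

On $A_k'$ we have, for large $k$,
\[
D(F^ix,F^jy)\ge s_k-2\theta^{n_k/2}\qquad\text{for }2n_{k-1}\le i,j<n_k.
\]
The probability that $D(F^ix,F^jy)<s_k$ for one of the other pairs $i,j<n_k$ is $O(n_{k-1}n_ks_k)$, which is summable. Thus $\D_{n_k}\ge(1-o(1))s_k$ infinitely often, and the limsup is at least $(1-3\eps)/\Lambda$.

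\emph{Part} (c). Suppose that $\sum nr_n<\infty$, and set $r_0=r_1$. Then $\sum_{i,j\ge1}e(r_{\max(i,j)})<\infty$. Also $\sum_j\mu(B(x,r_j))<\infty$ for each $x>0$. So almost surely only finitely many pairs $(i,j)$ are $r_{\max(i,j)}$-encounters, or have a zero entry and distance below $r_{\max(i,j)}$. Almost surely the distances at these pairs are positive. Since $r_n\to0$, property $(*)$ shows that $\m_n\ge r_n$ for all large $n$.

Suppose that $\sum nr_n=\infty$. As $\m_n\to0$ a.e., we may assume that $r_n\to0$. Fix $\eta=1/2$, and consider the events $G_{ij}(r_{i+1})$ with $i$ large and $i/2\le j\le i$. By Lemmas~\ref{lem:rate} and~\ref{lem:pair}, their probabilities have infinite sum, and any two distinct ones satisfy $\operatorname{Prob}(G\cap G')\le C\operatorname{Prob}(G)\operatorname{Prob}(G')$. By the Kochen--Stone lemma \cite{KS}, infinitely many occur with positive probability. Hence the set
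\[
\Gamma=\{(x,y):\text{for every }k\text{ there are }i\ge j\ge k\text{ with }|T^ix-T^jy|<r_{i+1}\}
\]
has positive measure. Since $(r_n)$ is nonincreasing, $(T\times T)\Gamma\subset\Gamma$. By exactness $T\times T$ is ergodic, so $\Gamma$ has full measure. On $\Gamma$ we have $\m_{i+1}<r_{i+1}$ infinitely often. \qed

\begin{thebibliography}{ACFP}

\bibitem[Aar]{Aar} J. Aaronson, \emph{An introduction to infinite ergodic theory}, Amer. Math. Soc., 1997.

\bibitem[ACFP]{ACFP} R. Aimino, T. Caby, J. M. Freitas and D. S\'a Pinho, \emph{Distributional results for the shortest distance between trajectories of different dynamics}, arXiv:2606.30998.

\bibitem[AGG]{AGG} R. Arratia, L. Goldstein and L. Gordon, \emph{Two moments suffice for Poisson approximations: the Chen--Stein method}, Ann. Probab. 17 (1989).

\bibitem[BLR]{BLR} V. Barros, L. Liao and J. Rousseau, \emph{On the shortest distance between orbits and the longest common substring problem}, Adv. Math. 344 (2019).

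\bibitem[CLM]{CLM} D. Coates, S. Luzzatto and M. Muhammad, \emph{Doubly intermittent full branch maps with critical points and singularities}, Comm. Math. Phys. 402 (2023).

\bibitem[CC]{CC} Z. Coelho and P. Collet, \emph{Asymptotic limit law for the close approach of two trajectories in expanding maps of the circle}, Probab. Theory Related Fields 99 (1994).

\bibitem[FV]{FV} D. Faranda and S. Vaienti, \emph{Correlation dimension and phase space contraction via extreme value theory}, Chaos 28 (2018).

\bibitem[GRS]{GRS} S. Gou\"ezel, J. Rousseau and M. Stadlbauer, \emph{Minimal distance between random orbits}, arXiv:2209.13240.

\bibitem[KKPT]{KKPT} M. Kirsebom, P. Kunde, T. Persson and M. Todd, \emph{Almost sure orbits closeness}, arXiv:2510.13277.

\bibitem[KS]{KS} S. Kochen and C. Stone, \emph{A note on the Borel--Cantelli lemma}, Illinois J. Math. 8 (1964).

\bibitem[LZ]{LZ} R. Lata\l a and J. Zinn, \emph{Necessary and sufficient conditions for the strong law of large numbers for $U$-statistics}, Ann. Probab. 28 (2000).

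\bibitem[LSV]{LSV} C. Liverani, B. Saussol and S. Vaienti, \emph{A probabilistic approach to intermittency}, Ergodic Theory Dynam. Systems 19 (1999).

\bibitem[RS]{RS} J. Rivera-Letelier and W. Shen, \emph{Statistical properties of one-dimensional maps under weak hyperbolicity assumptions}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014).

\bibitem[RT]{RT} J. Rousseau and M. Todd, \emph{Orbits closeness for slowly mixing dynamical systems}, Ergodic Theory Dynam. Systems 44 (2024); arXiv:2209.06594.

\bibitem[Sha]{Sha} S. Shaabanian, \emph{Almost sure asymptotics of the longest common substring}, arXiv:2612.01436.

\bibitem[Y98]{You98} L.-S. Young, \emph{Statistical properties of dynamical systems with some hyperbolicity}, Ann. of Math. 147 (1998).

\bibitem[Y99]{You99} L.-S. Young, \emph{Recurrence times and rates of mixing}, Israel J. Math. 110 (1999).

\bibitem[Zha]{Zha} C.-H. Zhang, \emph{Sub-Bernoulli functions, moment inequalities and strong laws for nonnegative and symmetrized $U$-statistics}, Ann. Probab. 27 (1999).

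\end{thebibliography}

\end{document}
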